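\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\Ac}{\mathbf A_G^{\mathrm{coarse}}}
\newcommand{\Kinf}{K^{\mathrm{inf}}}
\newcommand{\Si}{\Sigma^\infty_+}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Fin}{Fin}
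\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{A Segal conjecture for coarse $A$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malkiewich and Merling identified the coassembly map for the bivariant $A$-theory of $X_{hG}\to BG$ with the homotopy limit map of coarse equivariant $A$-theory. We solve the resulting homotopy limit problem for every finite group $G$, and for a class of $G$-spaces containing all simply connected finite $G$-complexes whose fixed sets have finite fundamental groups. After completion at the augmentation ideal of the Burnside ring, the map is an isomorphism on $\pi_n$ for $n\geq 0$, and this range is sharp. Along the way we prove a Segal conjecture for topological cyclic homology.
\end{abstract}

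\maketitle
\tableofcontents

\section{Introduction}

Williams \cite{Wi} recast the index theorem of Dwyer, Weiss and Williams \cite{DWW} in terms of a bivariant $A$-theory of fibrations and its coassembly map. For a finite group $G$ and a $G$-space $X$, Malkiewich and Merling \cite{MM2} proved that the coassembly map of the fibration $X_{hG}\to BG$ is the homotopy limit map
\[ c\colon \Ac(X)^G\longrightarrow A(X)^{hG} \]
of coarse equivariant $A$-theory. This makes coassembly a homotopy limit problem in the sense of Thomason \cite{Th1}, but it leaves open how far $c$ is from an equivalence.

We show that, under a finiteness hypothesis on $X$, the map $c$ is a completion onto the connective cover of its target. For $p$-groups we also compute its source, and hence its target in nonnegative degrees, in terms of the $K$-theory of spherical group rings.

The model for such a statement is Segal's Burnside ring conjecture, proved by Carlsson \cite{Ca1}. According to \cite[\S1]{MM1}, the possibility of a variant for $A$-theory motivated unpublished work of Rognes in the early 1990s. The closest results we know require chromatic localization. Malkiewich \cite{Ma} showed that for trivial actions coassembly is split surjective $K(n)$-locally. Clausen, Mathew, Naumann and Noel \cite{CMNN} proved that $T(n+1)$-local $K$-theory commutes with homotopy fixed points of $p$-groups on $R$-linear categories, provided $L_{T(n)}(R^{tC_p})=0$. That hypothesis fails for the sphere spectrum at every height. As far as we know, the problem for $c$ was open even for $G=C_p$ and $X$ a point.

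Write $X_p$ for the $p$-completion of $X$. We call a $G$-space $X$ \textbf{$p$-tame} if
\begin{itemize}
\item $X$ is connected, $\pi_1X$ is a finite $p$-group, and $H^*(X;\F_p)$ is of finite type;
\item for each $p$-subgroup $H\leq G$, the space $(X_p)^{hH}$ has finitely many components, finite fundamental groups, and higher homotopy groups that are finitely generated over $\Z_p$.
\end{itemize}
By the generalized Sullivan conjecture, a simply connected finite $G$-complex is $p$-tame if the components of $X^H$ have finite fundamental groups for all $p$-subgroups $H$. This includes the trivial action. By obstruction theory, any action on a simply connected finite Postnikov system with finitely generated homotopy groups is also $p$-tame.

We begin with topological cyclic homology. Let $WH=N_GH/H$.

\begin{introthm}\label{A}
Let $G$ be a finite $p$-group and $X$ a $p$-tame $G$-space. After $p$-completion there is a natural equivalence
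\[ \bigvee_{(H)\leq G} TC\big(((X_p)^{hH})_{hWH}\big)\ \simeq\ TC(X)^{hG}. \]
In particular $TC(\Sph)^{hG}\simeq\bigvee_{(H)}TC(\Sph[WH])$ after $p$-completion.
\end{introthm}

The main result is the following.

\begin{introthm}\label{B}
Let $G$ be a finite group, $I$ the augmentation ideal of its Burnside ring, and $X$ a $G$-space that is $p$-tame for each prime $p$ dividing $|G|$. Then the completed coassembly map
\[ \big(\Ac(X)^G\big)^\wedge_I\longrightarrow A(X)^{hG} \]
is an isomorphism on $\pi_n$ for all $n\geq0$. If $G$ is a nontrivial $p$-group, the same holds for the $p$-completion of $c$. If in addition $X$ is simply connected, neither map is surjective on $\pi_{-1}$.
\end{introthm}

For $p$-groups the source is computed in Theorem \ref{structure}. In the first case we obtain, after $p$-completion, a cofiber sequence
\[ A(BC_p)\longrightarrow\tau_{\geq0}\big(A(*)_p^{hC_p}\big)\longrightarrow K(\Sph_p). \]

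The proof has three steps. Theorem \ref{A} comes from the Segal conjecture for $G\times C_{p^n}$ acting on a free loop space. Lannes's theory then shows that the category defining $\Ac(X)^G$ is generated by orbits, so that Theorem \ref{A} applies to it. Finally, the difference between $K$-theory and $TC$ involves only group rings of finite groups, and is controlled by the Lichtenbaum--Quillen conjecture.

\begin{rem}
Several of the methods have precedents. The Segal conjecture for free loop spaces was studied by Carlsson \cite{Ca2}, and the transfer in $THH$ by Schlichtkrull \cite{Sc} and Lind--Malkiewich \cite{LM}. Smith theory for homotopy actions is due to Lannes \cite{La} and Dwyer--Wilkerson \cite{DW}. Grodal and Smith have used it to classify homotopy actions on spheres, and Grodal has announced a related ``uncompleted Segal conjecture'' for Grothendieck groups of homotopy actions. Our cell attachments follow a classical pattern \cite{Ol}, and the quotient by free cells is an unstable relative of Krause's stable module category over $\Sph$ \cite{Kr}.
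\end{rem}

\begin{rem}
Section \ref{limits} shows that the second tameness condition cannot simply be deleted, and describes the target of $c$ without it. It also shows that Theorem \ref{B} fails if retractive spaces are replaced by parametrized spectra. We do not decide what happens for finite $G$-complexes that are not tame.
\end{rem}

\textbf{Conventions.} We work in $\infty$-categories, and group actions are homotopy coherent unless we speak of $G$-complexes or genuine $G$-spectra. A subscript $p$ on a space or spectrum denotes $p$-completion. Homology and cohomology have $\F_p$ coefficients by default. A spectrum is \emph{$n$-truncated} if its homotopy vanishes above degree $n$. The letter $K$ denotes nonconnective $K$-theory, while $A$-theory is connective. Localizing invariants need not preserve filtered colimits. For a space $Z$, let $\Perf(Z)$ be the category of compact local systems of spectra on $Z$, and write $K(Z)$, $TC(Z)$, and so on for its invariants.

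\section{Review of pro-$p$ spaces}

A space is \emph{$p$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all finite $p$-groups. Let $\hS$ be the category of pro-objects in $p$-finite spaces, equipped with continuous cohomology. The completion functor $Z\mapsto\hat Z$ is left adjoint to the limit functor $P\mapsto|P|$. Call a space or pro-$p$ space \textbf{small} if its cohomology is of finite type and its fundamental groups are finite $p$-groups. We use the following facts. For the first three see \cite{BK,Dw,Mo,Lu1}.

\begin{itemize}
\item[(P1)] Completion preserves cohomology, and cohomology detects equivalences in $\hS$. The cochain functor $C^*$ takes limits in $\hS$ to colimits of $E_\infty$-algebras. If $H^*Z$ is of finite type, then $|\hat Z|=Z_p$, and $\hat Z$ is represented by a tower of $p$-finite spaces that is functorial in $Z$.
\item[(P2)] (Eilenberg--Moore.) Let $Z_1\to Z_0\leftarrow Z_2$ be spaces, or pro-$p$ spaces, with cohomology of finite type, and let $Z_0$ be small. Then the pullback has cohomology of finite type. In the case of spaces, completion preserves this pullback.
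\item[(P3)] A pro-$p$ space $P$ is small if and only if $|P|$ has finitely many components, finite fundamental groups, and higher homotopy groups finitely generated over $\Z_p$. In that case $|P|$ is small and its completion is $P$. If a space $Z$ is small, so is $\hat Z$. If $Z$ is small or simply connected, the fibers of $Z\to Z_p$ are connected, with uniquely $p$-divisible abelian homotopy groups.
\item[(P4)] Let $G$ be a finite $p$-group. On pro-$p$ spaces with $G$-action, $P\mapsto P^{hG}$ preserves finite colimits. If $H^*P$ is finite, so is $H^*(P^{hG})$. If moreover $G$ is elementary abelian, then $H^*_G(P)\to H^*_G(P^{hG})$ is an isomorphism after inverting $e_G$, the product of the Bocksteins of the nonzero classes in $H^1(BG)$.
\end{itemize}

For elementary abelian $G$, (P4) follows from Lannes's formula $H^*(P^{hG})\cong\mathrm{Fix}\,H^*_G(P)$, the exactness of $\mathrm{Fix}$ \cite[\S4]{La}, and the finiteness and localization theorems of \cite{DW}; see also \cite{Mo,Lu2}. The general case follows along a central series. Induction over cells gives $\hat Z^{hG}\simeq\widehat{Z^G}$ for a finite $G$-complex $Z$, which is the form of the Sullivan conjecture used in the introduction.

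By (P3), $X$ is $p$-tame exactly when it is connected and small and each $\hat X^{hH}$ is small. In that case $X_p$ is also $p$-tame, with the same completion.

\begin{lem}\label{limit}
Let $Z\to\{Z_i\}$ be a cone on a diagram of spaces, all with cohomology of finite type. If $\colim C^*Z_i\to C^*Z$ is an equivalence of complexes, then $\Si Z\to\lim\Si Z_i$ is a $p$-adic equivalence.
\end{lem}

\begin{proof}
By duality, $E\wedge Z_+\to\lim(E\wedge Z_{i+})$ is an equivalence for $E=H\F_p$, hence for $E=\tau_{\leq m}(\Sph/p)$. Now take the limit over $m$. This limit commutes with smashing with any space, by connectivity.
\end{proof}

\begin{lem}\label{free}
Let a finite $p$-group $W$ act on a pointed pro-$p$ space $P$ with finite cohomology. If $P^{hW'}\simeq *$ for all nontrivial $W'\leq W$, then $\tilde H^*_W(P)$ is finite.
\end{lem}

\begin{proof}
We induct on $|W|$, the trivial group being clear. For each nonzero $\chi\colon W\to\Z/p$, the cohomology $\tilde H^*_{\ker\chi}(P)$ is finite. The unit circle of the associated complex character has two cells of type $W/\ker\chi$. So, by the Gysin sequence, $\beta\chi$ acts bijectively on $\tilde H^*_W(P)$ in high degrees, and hence so does $e_W$. But $e_W$ acts locally nilpotently. This is (P4) if $W$ is elementary abelian, and otherwise $e_W$ is nilpotent by Serre's theorem \cite{Se}. Thus $\tilde H^*_W(P)$, which is of finite type, vanishes in high degrees.
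\end{proof}

\section{Proof of Theorem \ref{A}}

In this section $G$ is a finite $p$-group and all spectra are $p$-completed. Let $\Fin(Z)=\coprod_k(Z^k)_{h\Sigma_k}$ be the free commutative monoid on $Z$. If $G$ acts on $Z$, then $\Fin(Z)^{hG}$ is the space of finite $G$-sets with an equivariant map to $Z$. The transitive $G$-sets form the subspace
\[ \Orb_G(Z)\simeq\coprod_{(H)\leq G}(Z^{hH})_{hWH}. \]
The monoid maps from $\Fin(Z)$ to $\Omega^\infty\Si Z$ and to $\Perf(Z)^\simeq$ induce
\[ \sigma_G\colon\Si\Orb_G(Z)\to(\Si Z)^{hG},\qquad \Perf(\Orb_GZ)\to\Perf(Z)^{hG}. \]
The second induces $s\colon TC(\Orb_GZ)\to TC(Z)^{hG}$, and similarly for $THH$ and $TR$. The equivalence of Theorem \ref{A} will be $s$ for $Z=X_p$.

We need the Segal conjecture in the following form, for which we claim no novelty. For classifying spaces of $p$-groups it goes back to \cite{LMM}.

\begin{prop}\label{segal}
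If $Z$ is a $p$-finite $G$-space, then $\sigma_G$ is an equivalence.
\end{prop}

\begin{proof}
Suppose first that $Z=\Map(G,Z_0)$ is coinduced. Then its fixed points are its homotopy fixed points. The tom Dieck splitting identifies $\sigma_G$ with the homotopy limit map of the genuine $G$-spectrum $\Si Z=(\Si Z_0)^{\wedge G}$. Bergsaker and Rognes \cite[Theorem 1.1]{BR} proved that this map is a $p$-adic equivalence for the smash power of any bounded below spectrum with homology of finite type. (Nikolaus \cite{Ni} has since removed the finite type hypothesis.)

In general, use the resolution $Z\to Z^\bullet$ by the coinduced spaces $Z^k=\Map(G^{k+1},Z)$. It is nonequivariantly split, so $(\Si Z)^{hG}$ is the totalization of $(\Si Z^\bullet)^{hG}$. Also $\Orb_G(Z)$ is the totalization of $\Orb_G(Z^\bullet)$, as one checks on the fibers over $\Orb_G(*)$. The terms $\Orb_G(Z^k)$ are $p$-finite and uniformly truncated. So this totalization reduces to a finite limit, and it is also a limit in $\hS$. By (P1), cochains take it to a geometric realization, which is computed in complexes. Lemma \ref{limit} now shows that $\Si\Orb_G(-)$ preserves this totalization.
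\end{proof}

Let $\T=\R/\Z$ and $LZ=\Map(\T,Z)$. For a small stable category $\cC$, the inclusion of the cyclic nerve of the equivalences gives a natural $\T$-map
\[ \theta\colon L(\cC^\simeq)\to\Omega^\infty THH(\cC). \]
Both sides preserve finite products in $\cC$, so $\theta$ is a map of commutative monoids. Restricting along $Z\to\Perf(Z)^\simeq$ gives the standard equivalence $\Si LZ\simeq THH(Z)$. It underlies an equivalence of genuine cyclotomic spectra \cite{BHM,HM}.

Fix a $G$-space $Z$ and put $Y=\Orb_G(Z)$. A loop in $Y$ has a monodromy, which is an automorphism of an orbit $G/H$. Write $LY=L'Y\amalg L''Y$, where $L'Y$ consists of the loops with trivial monodromy. Such a loop is an orbit $O$ with a $G$-map $O\times\T\to Z$. Hence $L'Y\simeq\Orb_G(LZ)$ as $\T$-spaces.

\begin{lem}\label{transfer}
As a $\T$-equivariant map, $s\colon\Si LY\to(\Si LZ)^{hG}$ is homotopic to $\sigma_G$ on the summand $\Si L'Y$, and is null on the summand $\Si L''Y$.
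\end{lem}

\begin{proof}
By naturality of $\theta$, the map $s$ is adjoint to the $G\times\T$-map
\[ LY\longrightarrow L\Fin(Z)\overset{t}\longrightarrow\Omega^\infty\Si LZ, \]
where $t$ is a map of commutative monoids that is natural in $Z$. A point of $L\Fin(Z)$ is a finite covering of $\T$ with a map to $Z$. So $L\Fin(Z)$ is the free commutative monoid on $\coprod_{k\geq1}L_kZ$, where $L_kZ$ is the subspace of connected coverings of degree $k$. Thus $t$ is determined by natural $\T$-maps $t_k\colon L_kZ\to\Omega^\infty\Si LZ$, and $t_1$ is the unit map.

We claim that $t_k$ is null, naturally and $\T$-equivariantly, when $p$ divides $k$. Let $\tilde\T\to\T$ be the $k$-fold covering group, so that $L_kZ=\Map(\tilde\T,Z)_{hC_k}$. By the Yoneda lemma, $t_k$ is classified by an element of
\[ \pi_0\big(\Si\Map(\T,\tilde\T)\big)^{h\tilde\T}, \]
where $u\in\tilde\T=\R/\Z$ sends $f$ to the map $v\mapsto f(v-ku)+u$. The maps of degree $d$ form a component equivalent to the orbit $\tilde\T/C_{|1-dk|}$. Since $1-dk$ is prime to $p$, the projection from $\tilde\T$ to this orbit is a mod $p$ homology equivalence. Therefore the $p$-completed spectrum $\Si\Map(\T,\tilde\T)$ is $\tilde\T_+\wedge E$, with $E=(\bigvee_d\Sph)_p$. Its homotopy fixed point spectrum is $\Sigma E$, and $\pi_0\Sigma E=0$. This proves the claim.

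The space $L'Y$ maps into $\Fin(L_1Z)$, where $t$ gives $\sigma_G$ by definition. A nontrivial automorphism of $G/H$ has $p$-power order and no fixed points. So $L''Y$ maps into $\Fin(\coprod_{p\mid k}L_kZ)$, where $t$ is null. The nullhomotopy is $G$-equivariant because it is natural in $Z$.
\end{proof}

\begin{prop}\label{pfinite}
If $Z$ is a $p$-finite $G$-space, then $s$ is an equivalence on $TR$ and on $TC$.
\end{prop}

\begin{proof}
Let $C=C_{p^n}\subset\T$. Since $C$ acts freely on $\T$, the fixed points of its subgroups on a free loop space are homotopy fixed points. The spaces $LZ$ and $LY$ are $p$-finite. So Proposition \ref{segal} for $C$ and the tom Dieck splitting show that $TR^{n+1}=THH^C\to THH^{hC}$ is an equivalence for both $Z$ and $Y$.

By Proposition \ref{segal} for $G$, the map $\sigma_G\colon\Si L'Y\to(\Si LZ)^{hG}$ is an equivalence. Lemma \ref{transfer} now shows that
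\[ s\colon TR^{n+1}(Y)=(\Si L'Y)^C\vee(\Si L''Y)^C\longrightarrow TR^{n+1}(Z)^{hG} \]
is an equivalence on the first summand and null on the second. On homotopy groups it is therefore surjective, with kernel $\pi_*(\Si L''Y)^C$.

Let $|G|=p^e$. A loop in $Y$ fixed by $C_{p^e}$ is a $p^e$-fold iterate, so its monodromy is trivial. Thus $(L''Y)^{C_{p^e}}$ is empty. For $n\geq e$ the iterated restriction map $R^e$ factors through the geometric $C_{p^e}$-fixed points, so it kills the second summand. The fibers of $s$ therefore have pro-zero homotopy groups, and $s$ is an equivalence on $TR=\lim_RTR^n$. Taking the fiber of $1-F$ gives the result for $TC$.
\end{proof}

\begin{lem}\label{continuity}
Let $Z$ be a small space and $Z\to\{P_i\}$ a tower of $p$-finite spaces representing $\hat Z$. Then $TC(Z)\simeq\lim TC(P_i)$.
\end{lem}

\begin{proof}
Apply (P2) to $LZ=Z\times_{Z\times Z}Z$. It shows that $H^*(LZ)=\colim H^*(LP_i)$ and that this is of finite type. The same follows for the homotopy orbits by $C_{p^n}$. By Lemma \ref{limit}, the functor $THH_{hC_{p^n}}$ takes our cone to a limit. So does $TR^{n+1}$, by the cofiber sequences $THH_{hC_{p^n}}\to TR^{n+1}\to TR^n$, and hence so does $TC$.
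\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Represent $\hat X$ by a tower $\{P_i\}$ of $p$-finite $G$-spaces under $X_p$. Then $\{P_i^{hH}\}$ represents $\hat X^{hH}$. By tameness and (P3), the space $\Orb_G(X_p)$ is small, and $\{\Orb_G(P_i)\}$ represents its completion. Lemma \ref{continuity} and Proposition \ref{pfinite} give
\[ TC(\Orb_GX_p)\simeq\lim TC(\Orb_GP_i)\simeq\lim TC(P_i)^{hG}\simeq TC(X_p)^{hG}\simeq TC(X)^{hG}.\qedhere \]
\end{proof}

\section{Review of coarse $A$-theory}

Let $G$ be a finite group and $X$ a $G$-space. The $H$-fixed points of the genuine $G$-spectrum $\Ac(X)$ are the Waldhausen $K$-theory of the retractive $H$-spaces over $X$ that are nonequivariantly finitely dominated relative to $X$, with the nonequivariant weak equivalences \cite{MM1}. By \cite{MM2}, the map from these fixed points to $A(X)^{hH}$ is Williams's coassembly map for $X_{hH}\to BH$.

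The $\infty$-category underlying this Waldhausen category is $\cC(X)^{hH}$, where $\cC(X)$ is the category of compact retractive spaces over $X$. Let
\[ \cU=\cU(X)=\colim\big(\cC(X)^{hG}\overset\Sigma\to\cC(X)^{hG}\overset\Sigma\to\cdots\big) \]
be the Spanier--Whitehead category. It is stable and idempotent complete, and each of its objects is a shift of a retractive $G$-space. Neither passing to the underlying $\infty$-category \cite[\S7]{BGT} nor inverting the suspension changes connective $K$-theory. So $\Ac(X)^G\simeq\tau_{\geq0}K(\cU)$, and $c$ is induced by the fiberwise suspension spectrum functor $\cU\to\Perf(X)^{hG}$. This functor gives a coassembly map $E(\cU)\to E(X)^{hG}$ for any localizing invariant $E$.

A point $o=(O\to X)$ of $\Orb_G(X)$ determines a \textbf{cell} $M_o=X\amalg O$ in $\cU$. We write $o=(G/H,x)$ with $x\in X^{hH}$. If $N$ is a retractive $G$-space with fiber $N_x$, then $\map_\cU(M_o,N)$ is the spectrum associated to the prespectrum
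\begin{equation}\label{maps}
n\longmapsto(\Sigma^nN_x)^{hH}.
\end{equation}
Homotopy fixed points are taken here before stabilization, which is why the Sullivan conjecture applies.

For connected $X$ there is one free cell $M_1$ up to equivalence, and $\map_\cU(M_1,N)=\Sigma^\infty N_x$. Its endomorphism ring is $\Sph[\Omega(X_{hG})]$, so it generates a thick subcategory $\cU_1\simeq\Perf(X_{hG})$. Let $\cV=\cU/\cU_1$ be the Verdier quotient.

\section{The fixed points of coarse $A$-theory}

In this section $G$ is a finite $p$-group and $X$ is $p$-tame. Write
\[ Y=\Orb_G(X_p)=\coprod_{(H)}Y_H,\qquad Y_H=((X_p)^{hH})_{hWH}. \]
The space $Y$ has finitely many components, and each $Q_o=\pi_1(Y,o)$ is a finite $p$-group. By (P3) and obstruction theory, $X^{hH}\to(X_p)^{hH}$ is bijective on components. So every component of $Y$ contains the image of a point of $\Orb_G(X)$. We choose one such point $o$ for each component, and put $R_o=\Sph[\Omega_oY]_p$. This is a connective ring with $\pi_0R_o=\Z_p[Q_o]$.

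\begin{thm}\label{structure}
For every localizing invariant $E$ there is a cofiber sequence
\[ E(X_{hG})\longrightarrow E(\cU)\longrightarrow\bigvee_{(H)\neq1}\ \bigvee_{o\in\pi_0Y_H}E(R_o). \]
\end{thm}

We first construct substitutes for geometric fixed points. For $N\in\cC(X)^{hG}$ and a point $o=(O\to X_p)$ of $Y$, let $F_oN$ be the fiber of
\[ \Map(O,\hat N)^{hG}\to\Map(O,\hat X)^{hG} \]
over $o$. For $O=G/H$ this map is $\hat N^{hH}\to\hat X^{hH}$. If $o=(G/H,x)$ comes from $X$, then $F_oN\simeq(\widehat{N_x})^{hH}$ by (P2). So, by (P4), each $F_o$ preserves finite colimits as a functor to pointed pro-$p$ spaces. Set
\[ \Phi_oN=\colim_n\Sigma^{-n}\Sigma^\infty|F_o(\Sigma^nN)|. \]
This is the linearization of a reduced functor, so it extends to an exact functor on $\cU$. As $o$ varies over $Y_H$ we get a local system of spectra $\Phi^HN$. Let $B_N$ be the completion of $N/X$. It is a pointed pro-$p$ space with $G$-action and finite cohomology.

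\begin{lem}\label{phi}
\begin{enumerate}
\item $\Phi_oN$ is bounded below, and its homotopy groups are finitely generated $\Z_p$-modules.
\item The cohomology of $\colim_{Y_H}\Phi^HN$ is $\tilde H^*_{WH}(B_N^{hH})$. If $\Phi^HN=0$, then $B_N^{hH}\simeq*$.
\item $\Phi_oM_{o'}\simeq(\Si\Map(o,o'))_p$ naturally in $o$ and $o'$, where $\Map(o,o')$ is the space of $G$-maps $O\to O'$ over $X_p$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2) we may replace $N$ by $\Sigma^2N$, so that $F_oN$ is simply connected. By (P4), the cofiber of $\hat X^{hH}\to\hat N^{hH}$ is $B_N^{hH}$, and it has finite cohomology. Hence $\hat N^{hH}$ has cohomology of finite type, and by (P2) so does $F_oN$. It follows that both are small. By (P3) we get $|F_o\Sigma^nN|\simeq(\Sigma^n|F_oN|)_p$, and the Freudenthal theorem gives
\[ \Phi_oN\simeq(\Sigma^\infty|F_oN|)_p. \]
This proves (1).

The spaces $|F_oN|$ are the fibers of the retractive space $|\hat N^{hH}|$ over $|\hat X^{hH}|=(X_p)^{hH}$. So the colimit of $\Phi^HN$ over $(X_p)^{hH}$ has the cochains of the pair $(|\hat N^{hH}|,|\hat X^{hH}|)$. By (P3) these are $\tilde C^*(B_N^{hH})$, compatibly with the action of $WH$. This proves (2).

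For (3), take $O=G/H$ and $N=M_{o'}$. Then $\hat N^{hH}=\hat X^{hH}\amalg(O')^H$. By (P2) and (P3), $F_oN$ is the completion of $\Map(o,o')_+$, and we apply the Freudenthal theorem again.
\end{proof}

By (3), $\Phi^HM_{o'}$ vanishes unless $H$ fixes a point of $O'$. In particular $\Phi^H$ factors through $\cV$ when $H\neq1$. For $o\in Y_H$, the local system $\Phi^HM_o$ is the $p$-completion of the free local system $o_!\Sph$ on the point $o$.

\begin{lem}\label{corep}
If $o=(G/H,x)\in\Orb_G(X)$ and $H\neq1$, then $\Phi^H$ induces an equivalence
\[ \map_\cV(M_o,N)\simeq\map(\Phi^HM_o,\Phi^HN)\simeq\Phi_oN. \]
\end{lem}

\begin{proof}
The spectrum $\Phi_oN$ is associated to the prespectrum $n\mapsto((\Sigma^nN_x)_p)^{hH}$. By \eqref{maps}, completion gives a natural map $\kappa\colon\map_\cU(M_o,N)\to\Phi_oN$. By the Yoneda lemma it is the map induced by $\Phi^H$.

If $Z$ is an $m$-connected pointed $H$-space with $m\geq2$, the fiber $Z'$ of $Z\to Z_p$ is $(m-1)$-connected and has uniquely $p$-divisible homotopy groups. Then $\pi_*((Z')^{hH})=(\pi_*Z')^H$, so $(Z')^{hH}$ is $(m-1)$-connected. Consequently the fiber of $\kappa$ is $(k-1)$-connected whenever $N_x$ is $k$-connected.

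Choose a model of $EG$ with finite skeleta. Let $N_k$ be the fiberwise smash product of $N$ with the cofiber of $EG^{(k)}_+\to S^0$. The object $N\wedge G_+$ is induced from $\cC(X)$, so it lies in $\cU_1$. Hence $N\to N_k$ is an equivalence in $\cV$. The fibers of $N_k$ over $X$ are $k$-connected, so $\colim_k\map_\cU(-,N_k)$ vanishes on $\cU_1$. These two facts give the first equivalence in
\[ \map_\cV(M_o,N)\simeq\colim_k\map_\cU(M_o,N_k)\simeq\colim_k\Phi_oN_k\simeq\Phi_oN. \]
The second follows from the estimate for $\kappa$, and the third holds because $\Phi_o$ factors through $\cV$.
\end{proof}

\begin{prop}\label{generation}
The chosen cells $M_o$ generate $\cU$ as a thick subcategory.
\end{prop}

\begin{proof}
Let $N\in\cU$. Suppose that $\Phi^HN\neq0$ for some $H\neq1$, and take $H$ of maximal order with this property. After a shift, $N$ is a retractive space. By Lemma \ref{phi}(2), $B_N^{hH'}\simeq*$ whenever $H'$ properly contains $H$. So Lemma \ref{free} applies to the action of $WH$ on $B_N^{hH}$, and
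\[ h(N)=\dim H_*\big(\colim_{Y_H}\Phi^HN\big) \]
is finite. Let $d$ be the lowest degree in which $\Phi^HN$ has nonzero homotopy. Then
\[ H_d\big(\colim_{Y_H}\Phi^HN\big)=\bigoplus_{o\in\pi_0Y_H}\F_p\otimes_{\Z_p[Q_o]}\pi_d\Phi_oN. \]
This is nonzero, by Lemma \ref{phi}(1) and Nakayama's lemma. Choose a class in some $\pi_d\Phi_oN$ with nonzero image, and represent it by a map $\Sigma^dM_o\to N$ in $\cV$, using Lemma \ref{corep}. The colimit of $\Phi^HM_o$ has the homology of $\Sph$, so passing to the cofiber lowers $h$ by one. It does not change $\Phi^{H'}N$ if $|H'|\geq|H|$ and $H'$ is not conjugate to $H$.

After finitely many such steps we have $\Phi^HN=0$ for all $H\neq1$. It remains to show that then $N\in\cU_1$. By Lemma \ref{free}, $H^*_G(N,X)$ is finite. Consider the bounded below module $\Sigma^\infty N_x=\map_\cU(M_1,N)$ over $\Sph[\Omega(X_{hG})]$, and let $\Gamma$ be the finite $p$-group $\pi_1(X_{hG})$. The base change $D$ of this module to $\Z[\Gamma]$ is the relative chain complex of the pullback of $(N,X)$ to the universal cover of $X$. Its total integral homology is finitely generated, and $\F_p\otimes^L_{\Z[\Gamma]}D$ is bounded.

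A high syzygy of $D$ is therefore a $\Z[\Gamma]$-lattice whose reduction mod $p$ is free. Such a lattice is projective \cite[VI.8]{Br}. So $D$ is perfect, and hence so is the module $\Sigma^\infty N_x$. We obtain a map $N'\to N$, with $N'\in\cU_1$, that is an equivalence on $\map_\cU(M_1,-)$. Its cofiber is a shift of a retractive space with acyclic fibers, and so is zero in $\cU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Order the chosen nonfree cells by increasing order of the isotropy group. They generate $\cV$ by Proposition \ref{generation}. By Lemmas \ref{phi}(3) and \ref{corep}, the mapping spectrum in $\cV$ from a cell to an earlier one is zero, and the endomorphism ring of $M_o$ is $R_o$. So the idempotent completion of $\cV$ has a finite semiorthogonal decomposition into the categories of perfect $R_o$-modules. Now apply $E$ to $\cU_1\to\cU\to\cV$.
\end{proof}

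\begin{cor}\label{TCcoassembly}
The coassembly map $TC(\cU)\to TC(X)^{hG}$ is a $p$-adic equivalence.
\end{cor}

\begin{proof}
Consider the functors $\cU(X)\to\cU(X_p)\leftarrow\Perf(Y)$ given by pushforward and by $o\mapsto M_o$. Filter all three categories by the ordered list of cells, starting with the free one. Both functors respect the filtrations. Pushforward does not change $\hat N$, so it commutes with each $\Phi^H$. By Lemmas \ref{phi}(3) and \ref{corep}, the induced functors on the nonfree subquotients are base change along
\[ R_o\overset{\simeq}\longrightarrow R_o\longleftarrow\Sph[\Omega_oY]. \]
On the free parts they are base change along $\Sph[\Omega(X_{hG})]\to\Sph[\Omega Y_1]\overset{\simeq}\leftarrow\Sph[\Omega Y_1]$. All these maps are $p$-adic equivalences of connective rings. Hence both functors are $p$-adic equivalences on $TC$. The composite $TC(Y)\to TC(\cU(X_p))\to TC(X_p)^{hG}$ is $s$, so Theorem \ref{A} finishes the proof.
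\end{proof}

\section{Proof of Theorem \ref{B}}

Until the last step of this section, $K$ and $TC$ are $p$-completed, while $K_n$ denotes the uncompleted $K$-groups. Put
\[ \Kinf=\fib(K\to TC),\qquad \mathcal L=L_{K(1)}K,\qquad \nu=\fib(K\to\mathcal L). \]
We use the following results, in which $\Gamma$ is any finite $p$-group.

\begin{itemize}
\item[(K1)] For a connective ring $R$, the map $R\to\pi_0R$ induces an equivalence on $\Kinf$ \cite{DGM} and an isomorphism on $K_n$ for $n\leq0$ \cite{BGT}.
\item[(K2)] The negative $K$-groups of $\Z_p[\Gamma]$ vanish. Those of $\Z[\Gamma]$ vanish except for $K_{-1}$, which is finitely generated \cite{Car}. The trace $K(\Z_p[\Gamma])\to TC(\Z_p[\Gamma])$ is an isomorphism in degrees $\geq0$ \cite{HM}. Hence $\Kinf(\Z_p[\Gamma])$ is $(-2)$-truncated.
\item[(K3)] If $\Gamma$ acts on an idempotent complete stable category $\cC$ on which $p$ is invertible, then $\mathcal L(\cC^{h\Gamma})\simeq\mathcal L(\cC)^{h\Gamma}$ \cite[Theorem C]{CMNN}.
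\item[(K4)] (Lichtenbaum--Quillen, by the theorem of Rost and Voevodsky; see \cite{RO,CM}.) If $k$ is a field of characteristic different from $p$ and of virtual $p$-cohomological dimension at most $d$, where $d\geq2$, then $\nu(k)/p$ is $(d-3)$-truncated.
\end{itemize}

By localization and d\'evissage, (K4) extends to a regular noetherian $\Z[1/p]$-scheme $S$ of finite dimension whose residue fields satisfy the same bound. Since $\nu(S)$ is $p$-complete, it is then $(d-3)$-truncated, and $\pi_{d-3}\nu(S)$ is torsion-free. To get the sharp range we need a better bound for group rings.

\begin{lem}\label{LQ}
For a finite $p$-group $\Gamma$, the spectrum $\nu(\Q_p[\Gamma])$ is $(-1)$-truncated and $\nu(\Z[1/p][\Gamma])$ is $(-2)$-truncated.
\end{lem}

\begin{proof}
The ring $\Z[1/p][\Gamma]$ is a maximal order. By Roquette's theorem \cite{Rq}, each of its factors is Morita equivalent to a ring $\Lambda$ of the following kind. There is a subfield $k$ of some $k'=\Q(\mu_{p^m})$, $m\geq2$, with ring of $p$-integers $R=\mathcal O_k[1/p]$. Either $\Lambda=R$, or else $p=2$, the field $k$ is totally real, and $\Lambda$ is the quaternion algebra $(-1,-1)_R$.

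The ring $R'=\mathcal O_{k'}[1/p]$ is free over $R$ and splits $\Lambda$. By the transfer, $\pi_n\nu(\Lambda)$ is killed by $[k':k]$ whenever $\pi_n\nu(R')=0$. The same holds after tensoring all rings with $\Q_p$.

By (K4) with $d=2$, the spectra $\nu(R)$ and $\nu(R')$ are $(-1)$-truncated, with torsion-free $\pi_{-1}$. In the quaternion case, $K(\Lambda)$ is a retract of the $K$-theory of the associated conic \cite[\S8]{Qu}. By (K4) with $d=3$, the spectrum $\nu(\Lambda)$ is $0$-truncated with torsion-free $\pi_0$, and the transfer then forces $\pi_0\nu(\Lambda)=0$. These arguments also apply after tensoring with $\Q_p$, which proves the first assertion.

Since $\Lambda$ is regular, it remains to show that
\[ \pi_{-1}\nu(\Lambda)=\operatorname{coker}\big(K_0(\Lambda)\otimes\Z_p\to\pi_0\mathcal L(\Lambda)\big) \]
vanishes. Thomason's descent spectral sequence \cite{Th2} gives $\pi_0\mathcal L(R')=\Z_p\oplus H^2_{\text{\'et}}(R';\Z_p(1))$. The second summand is finite. Indeed $\operatorname{Pic}(R')$ is finite, and $\operatorname{Br}(R')=0$ because $k'$ is totally imaginary with a single prime over $p$. So $\pi_{-1}\nu(R')$ is finite and torsion-free, hence zero. By the transfer, $\pi_{-1}\nu(\Lambda)$ is a torsion group. This settles the case $\Lambda=R$.

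In the quaternion case we use the $2$-adic pullback square $K(\Z[1/2])\simeq ko\times_{ku}K(\F_3)$; see \cite{RW,Ro}. It gives a fiber sequence $\mathcal L(\Z[1/2])\to\mathcal L(\R)\to KU_2$. Take homotopy fixed points for the trivial action of $\Gamma$. Since $\pi_1(KU_2^{h\Gamma})=0$ by Atiyah's theorem, (K3) shows that $\pi_0\mathcal L(\Z[1/2][\Gamma])\to\pi_0\mathcal L(\R[\Gamma])$ is injective. So $\pi_0\mathcal L(\Lambda)$ embeds in $\pi_0\mathcal L(\Lambda\otimes\R)$, which is $\Z_2^{[k:\Q]}$ by \cite{Su}. It has rank one, because $K_0(\Lambda)$ does and the cokernel above is torsion. The class $[\Lambda]$ maps to the primitive vector $(1,\dots,1)$, so it generates $\pi_0\mathcal L(\Lambda)$.
\end{proof}

\begin{prop}\label{pgroup}
Let $G$ be a finite $p$-group and $X$ a $p$-tame $G$-space. The fiber of the $p$-completion of $c$ is $(-2)$-truncated. If $G\neq1$ and $X$ is simply connected, then $\pi_{-1}(A(X)_p^{hG})\neq0$.
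\end{prop}

\begin{proof}
Let $\cF$ be the fiber of $K(\cU)\to K(X)^{hG}$. By Corollary \ref{TCcoassembly}, it is also the fiber of $\Kinf(\cU)\to\Kinf(X)^{hG}$. Put $\pi=\pi_1X$ and $\Gamma=\pi_1(X_{hG})$, so that $G$ acts on $B\pi$ with homotopy orbits $B\Gamma$. For an invariant $E$ and a commutative ring $R$, restriction of modules defines
\[ \Delta E(R)=\fib\big(E(R[\Gamma])\to E(R[\pi])^{hG}\big). \]
Linearization along $X\to B\pi$ takes the functor $\cU_1\to\Perf(X)^{hG}$ to this restriction functor for $R=\Z$. So Theorem \ref{structure} and (K1) give a fiber sequence
\begin{equation}\label{seq1}
\Delta\Kinf(\Z)\longrightarrow\cF\longrightarrow\bigvee_{o\text{ nonfree}}\Kinf(\Z_p[Q_o]).
\end{equation}
Define $\mathcal D$ by the fiber sequence
\begin{equation}\label{seq2}
\mathcal D\longrightarrow\Delta\Kinf(\Z)\longrightarrow\Delta\Kinf(\Z_p).
\end{equation}
By (K2), the last term of each sequence is $(-2)$-truncated. Next,
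\begin{align*}
\mathcal D&\simeq\fib\big(\Delta K(\Z)\to\Delta K(\Z_p)\big)\\
&\simeq\fib\big(\Delta K(\Z[1/p])\to\Delta K(\Q_p)\big)\\
&\simeq\fib\big(\Delta\nu(\Z[1/p])\to\Delta\nu(\Q_p)\big).
\end{align*}
The first line holds because $\Delta TC(\Z)\simeq\Delta TC(\Z_p)$. The second is the arithmetic square in $K$-theory. For the third, if $1/p\in R$ then the perfect $R[\Gamma]$-modules are the homotopy fixed points of $G$ on the perfect $R[\pi]$-modules, so $\Delta\mathcal L(R)=0$ by (K3). By Lemma \ref{LQ}, $\Delta\nu(\Z[1/p])$ is $(-2)$-truncated and $\Delta\nu(\Q_p)$ is $(-1)$-truncated. Hence $\mathcal D$ is $(-2)$-truncated, and so is $\cF$.

We now pass to connective $K$-theory. By Theorem \ref{structure}, (K1) and (K2), the only possible negative $K$-group of $\cU$ or of $X$ is $K_{-1}$, and it is finitely generated. So the maps $(\Ac(X)^G)_p\to K(\cU)$ and $A(X)_p\to K(X)$ have fibers concentrated in degree $-2$. The first assertion follows.

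Suppose finally that $\pi=1$ and $G\neq1$. For a $p$-adic field $k$, the descent spectral sequence and local class field theory give $\pi_{-1}\nu(k)=H^2(k;\Z_p(1))=\Z_p$. The algebra $\Q_p[G]$ has $\Q_p\times\Q_p(\mu_p)$ as a factor. Therefore
\[ \pi_{-1}\Delta\nu(\Q_p)=\ker\big(\pi_{-1}\nu(\Q_p[G])\to\pi_{-1}\nu(\Q_p)\big) \]
is nonzero. This group injects into $\pi_{-2}\mathcal D$, which injects into $\pi_{-2}\cF$ by \eqref{seq2} and \eqref{seq1}. Since $\pi_{-2}K(\cU)=0$ and $K(X)=A(X)_p$, the group $\pi_{-1}(A(X)_p^{hG})$ surjects onto $\pi_{-2}\cF\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We use the usual reduction to Sylow subgroups. Let $J$ be the fiber of the map of genuine $G$-spectra from $\Ac(X)$ to its Borel completion. Borel complete spectra are $I$-complete \cite{GM}, so the fiber of the completed coassembly map is $(J^G)^\wedge_I$.

The underlying spectrum of $J$ is zero, so the class $[G]$ of the free orbit acts on $J^G$ by zero. Since $|G|-[G]\in I$, we get
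\[ (J^G)^\wedge_I\simeq\prod_{p\mid |G|}\big((J^G)_p\big)^\wedge_I. \]
The $p$-completed Burnside ring is a finite product of local rings. In one factor $I$ is nilpotent mod $p$, and in the others it is the unit ideal. So $I$-completion projects $(J^G)_p$ onto the summand belonging to the first factor. If $P$ is a Sylow $p$-subgroup, then $[G/P]$ is a unit in that factor, and its action factors through $J^P$. Hence $((J^G)_p)^\wedge_I$ is a retract of $(J^P)_p$, which is $(-2)$-truncated by Proposition \ref{pgroup}. This gives the isomorphisms in degrees $n\geq0$.

For a nontrivial $p$-group we have $(J^G)^\wedge_I=(J^G)_p$, so the two completed maps have the same fiber. Both have connective sources, and the remaining assertions follow from Proposition \ref{pgroup}.
\end{proof}

\section{Two counterexamples}\label{limits}

Without the second tameness condition, the target of coassembly is a continuous version of its source.

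\begin{prop}\label{continuous}
Let a finite $p$-group $G$ act on a simply connected space $X$ with cohomology of finite type. Let $\{P_i\}$ be a tower of simply connected $p$-finite $G$-spaces representing $\hat X$. Then
\[ \tau_{\geq0}\big(A(X)_p^{hG}\big)\simeq\tau_{\geq0}\lim_i\big(\Ac(P_i)^G\big)_p. \]
For $G=C_p$ acting trivially on $X=\prod_{n\geq2}K(\Z/p,n)$, the $p$-completion of $c$ is not surjective on $\pi_0$.
\end{prop}

\begin{proof}
By Lemma \ref{continuity} and (K1), $A(X)_p\simeq\lim A(P_i)_p$. Each $P_i$ is $p$-tame, so the first assertion follows from Proposition \ref{pgroup}.

For the second, let $P_i=\prod_{n=2}^iK(\Z/p,n)$ and $S_i=\pi_0(P_i^{hG})=(\Z/p)^{i-1}$. Define $\chi_i\colon K_0\,\cU(P_i)\to\F_p[S_i]$ by taking the Euler characteristic of the pair $(\hat N^{hG},P_i^{hG})$ over each component. By (P4), these homomorphisms are well defined and commute with pushforward. They are surjective, as one sees on cells. The groups $K_0\,\cU(P_i)$ are finitely generated by Theorem \ref{structure}. So, by compactness, we get a surjection
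\[ \pi_0\big(A(X)_p^{hG}\big)\longrightarrow\lim_i\F_p[S_i]. \]
The elements coming from $\pi_0$ of the $p$-completed source already come from $K_0\,\cU(X)$, since the target is killed by $p$. Pushforward does not change $B_N$. So the image of $N$ in each $\F_p[S_i]$ is supported on at most $\dim\tilde H^*(B_N^{hG})$ points. But $\lim\F_p[S_i]$ contains sequences with supports of unbounded size.
\end{proof}

If we stabilize before taking homotopy fixed points, we obtain the category $\mathcal R=\Perf(*)^{hG}$ of finite spectra with $G$-action. Its connective $K$-theory is the Swan theory of the sphere spectrum \cite{Ma,CMNN}. The familiar $p$-adic representation spheres distinguish it from coarse $A$-theory.

\begin{prop}
For a finite $p$-group $G$, the coassembly map $(\tau_{\geq0}K(\mathcal R))_p\to\tau_{\geq0}(A(*)_p^{hG})$ is split surjective. For $G=C_p$ it is not injective on $\pi_0$.
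\end{prop}

\begin{proof}
The functor $\cU(*)\to\mathcal R$ gives a section, by Proposition \ref{pgroup}. For $G=C_p$ it therefore suffices to show that $K_0\,\cU(*)/p\to K_0(\mathcal R)/p$ is not onto.

For $M\in\mathcal R$ put $V_n(M)=\pi_n(KU_p\wedge M)^{hG}[1/p]$. The norm map identifies $(KU/p\wedge M)_{hG}$ with $(KU/p\wedge M)^{hG}$. The homotopy groups of this spectrum are thus both countable and profinite, hence finite. So $V_n(M)$ is a finite-dimensional $\Q_p$-vector space.

Let $\ell=1+p^2$ and $a\in\Z_p\smallsetminus\Z$. Let $d(M)$ be the alternating sum over $n$ of the dimensions of the generalized $\ell^{-a}$-eigenspaces of the Adams operation $\psi^\ell$ on $V_n(M)$. The sum is finite, because Bott periodicity multiplies eigenvalues by $\ell$. So $d$ is a homomorphism $K_0(\mathcal R)\to\Z$. For $M=\Sph$ and $M=\Sph[G]$, all eigenvalues lie in $\ell^\Z$. By Proposition \ref{generation}, $d$ vanishes on $K_0\,\cU(*)$.

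Let $\lambda$ be a faithful character of $G$. The group $\widetilde{KU}{}^0(BG)$ is a $\Z_p$-module, so we may take $M$ to be the dual of the spherical fibration of $a(\lambda-1)$. Then $V_0(M)$ is free on a Thom class over $\Q_p\times\Q_p(\mu_p)$, and $V_1(M)=0$. The cannibalistic class of $\lambda-1$ is $(1+\lambda+\dots+\lambda^{\ell-1})/\ell=(1,\ell^{-1})$. By continuity, $\psi^\ell$ acts on $V_0(M)$ by $(1,\ell^{-a})$. Hence $d(M)=p-1$, which is nonzero mod $p$.
\end{proof}

\begin{thebibliography}{CMNN}
\small
\bibitem[BR]{BR} H.~S. Bergsaker and J. Rognes, \emph{The Segal conjecture for smash powers}, J. Topol. 16 (2023); arXiv:2207.13408.
\bibitem[BGT]{BGT} A. Blumberg, D. Gepner and G. Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).
\bibitem[BHM]{BHM} M. B\"okstedt, W.~C. Hsiang and I. Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. 111 (1993).
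\bibitem[BK]{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, 1972.
\bibitem[Br]{Br} K.~S. Brown, \emph{Cohomology of groups}, Springer, 1982.
\bibitem[Ca1]{Ca1} G. Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. 120 (1984).
\bibitem[Ca2]{Ca2} G. Carlsson, \emph{On the homotopy fixed point problem for free loop spaces and other function complexes}, $K$-Theory 4 (1991).
\bibitem[Car]{Car} D.~W. Carter, \emph{Localization in lower algebraic $K$-theory}, and \emph{Lower $K$-theory of finite groups}, Comm. Algebra 8 (1980).
\bibitem[CM]{CM} D. Clausen and A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021).
\bibitem[CMNN]{CMNN} D. Clausen, A. Mathew, N. Naumann and J. Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions}, Ann. Sci. \'Ec. Norm. Sup\'er. (2024); arXiv:2011.08233.
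\bibitem[DGM]{DGM} B. Dundas, T. Goodwillie and R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.
\bibitem[Dw]{Dw} W.~G. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology 13 (1974).
\bibitem[DWW]{DWW} W.~G. Dwyer, M. Weiss and B. Williams, \emph{A parametrized index theorem for the algebraic $K$-theory Euler class}, Acta Math. 190 (2003).
\bibitem[DW]{DW} W.~G. Dwyer and C.~W. Wilkerson, \emph{Smith theory and the functor $T$}, Comment. Math. Helv. 66 (1991).
\bibitem[GM]{GM} J.~P.~C. Greenlees and J.~P. May, \emph{Completions of $G$-spectra at ideals of the Burnside ring}, Adams Memorial Symposium, vol. 2, 1992.
\bibitem[HM]{HM} L. Hesselholt and I. Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).
\bibitem[Kr]{Kr} A. Krause, \emph{The Picard group in equivariant homotopy theory via stable module categories}, arXiv:2008.05551.
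\bibitem[La]{La} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992).
\bibitem[LMM]{LMM} L.~G. Lewis, J.~P. May and J.~E. McClure, \emph{Classifying $G$-spaces and the Segal conjecture}, CMS Conf. Proc. 2, 1982.
\bibitem[LM]{LM} J. Lind and C. Malkiewich, \emph{The transfer map of free loop spaces}, Trans. Amer. Math. Soc. 371 (2019).
\bibitem[Lu1]{Lu1} J. Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, 2011.
\bibitem[Lu2]{Lu2} J. Lurie, \emph{The Sullivan conjecture}, MIT course notes, 2007.
\bibitem[Ma]{Ma} C. Malkiewich, \emph{Coassembly and the $K$-theory of finite groups}, Adv. Math. 307 (2017).
\bibitem[MM1]{MM1} C. Malkiewich and M. Merling, \emph{Equivariant $A$-theory}, arXiv:1609.03429.
\bibitem[MM2]{MM2} C. Malkiewich and M. Merling, \emph{Coassembly is a homotopy limit map}, arXiv:1904.05858.
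\bibitem[Mo]{Mo} F. Morel, \emph{Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France 124 (1996).
\bibitem[Ni]{Ni} T. Nikolaus, \emph{The generalized Segal conjecture and the coalgebraic Frobenius}, arXiv:2611.33372.
\bibitem[Ol]{Ol} R. Oliver, \emph{Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. 50 (1975).
\bibitem[Qu]{Qu} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, 1973.
\bibitem[Ro]{Ro} J. Rognes, \emph{Two-primary algebraic $K$-theory of pointed spaces}, Topology 41 (2002).
\bibitem[RW]{RW} J. Rognes and C. Weibel, \emph{Two-primary algebraic $K$-theory of rings of integers in number fields}, J. Amer. Math. Soc. 13 (2000).
\bibitem[Rq]{Rq} P. Roquette, \emph{Realisierung von Darstellungen endlicher nilpotenter Gruppen}, Arch. Math. 9 (1958).
\bibitem[R\O]{RO} A. Rosenschon and P.~A. \O stv\ae r, \emph{The homotopy limit problem for two-primary algebraic $K$-theory}, Topology 44 (2005), and \emph{Descent for $K$-theories}, J. Pure Appl. Algebra 206 (2006).
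\bibitem[Sc]{Sc} C. Schlichtkrull, \emph{The transfer map in topological Hochschild homology}, J. Pure Appl. Algebra 133 (1998).
\bibitem[Se]{Se} J.-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis}, Topology 3 (1965).
\bibitem[Su]{Su} A. Suslin, \emph{On the $K$-theory of local fields}, J. Pure Appl. Algebra 34 (1984).
\bibitem[Th1]{Th1} R.~W. Thomason, \emph{The homotopy limit problem}, Contemp. Math. 19, 1983.
\bibitem[Th2]{Th2} R.~W. Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}, Ann. Sci. \'Ec. Norm. Sup\'er. 18 (1985).
\bibitem[Wi]{Wi} B. Williams, \emph{Bivariant Riemann Roch theorems}, Contemp. Math. 258, 2000.
\end{thebibliography}

\end{document}
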